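\documentclass[10pt,a4paper]{amsart}

\usepackage{mathrsfs, amsmath, amssymb}
\usepackage{hyperref}
\usepackage[all]{xy}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Mod}{\mathbf{Mod}}
\DeclareMathOperator{\Set}{\mathbf{Set}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ca}[1]{\mathscr{#1}}
\newcommand{\Prs}[1]{\mathcal{P}\ca{#1}}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\title{Tannakian recognition in cosmoi via Kan extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tannaka duality, comonads, Kan extensions}
\subjclass[2020]{18D20, 16T15}

\begin{document}

\begin{abstract}
The recognition theorem of Tannaka duality says when a category with a fiber functor is the category of finite dimensional comodules of a coalgebra. Sch\"appi extended it to categories enriched in a cosmos, using Beck's comonadicity theorem and a localization of a presheaf category.

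We give a short proof of his theorem by writing down the inverse equivalence: it is the left Kan extension of the identity functor along the functor to comodules. Each of the three hypotheses is used once, and neither Beck's theorem nor a localization is needed. The argument works in every cosmos and yields conditions which are necessary as well as sufficient. We also deduce the version for cosmoi with a dense autonomous generator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}\label{OVERVIEW}
Let $k$ be a field, and let $\omega$ be a faithful exact $k$-linear functor from a small abelian $k$-linear category $\ca{A}$ to finite dimensional vector spaces. The coalgebra $\int^{A}\omega(A)\otimes\omega(A)^\vee$ coacts on every $\omega(A)$, and the resulting functor from $\ca{A}$ to finite dimensional comodules is an equivalence (see \cite{SAAVEDRA, DELIGNE}). The main result of D.~Sch\"appi's paper \cite{SCH09} is a version of this \emph{recognition theorem} for categories enriched in a \emph{cosmos} $\ca{V}$, meaning a symmetric monoidal closed category with all small limits and colimits.

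In that version $\ca{A}$ and $\ca{B}$ are small $\ca{V}$-categories, and $\omega\colon\ca{A}\to\Prs{B}$ is a $\ca{V}$-functor whose values are Cauchy (that is, small projective) presheaves on $\ca{B}$. Its cocontinuous extension $L\colon\Prs{A}\to\Prs{B}$ has a right adjoint $R$. The comonad $T=LR$ takes the place of the coalgebra, and $\omega$ lifts to a $\ca{V}$-functor
\[
N\colon\ca{A}\longrightarrow\Prs{B}^c_T
\]
into the $T$-comodules with Cauchy underlying presheaf. Write $\Sigma$ for the class of morphisms inverted by $L$, and $\Sigma^\perp$ for the presheaves orthogonal to $\Sigma$. All these notions are recalled in Sections~\ref{PRELIMINARIES} and~\ref{COMODULES}.

\begin{thm}[Sch\"appi]\label{INTRO_THM}
Suppose that
\begin{enumerate}
\item[i)] $\omega$ reflects isomorphisms;
\item[ii)] $L$ preserves the equalizer of every $L$-cosplit pair in $\Sigma^\perp$;
\item[iii)] a weighted colimit $J\star G$ exists in $\ca{A}$, and is preserved by $\omega$, as soon as $J\star\omega G$ is Cauchy.
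\end{enumerate}
Then $N$ is an equivalence of $\ca{V}$-categories.
\end{thm}

This is \cite[Theorem~8.7]{SCH09}, where $\ca{V}$ is assumed to be locally presentable. That theorem also allows iii) to be restricted to a suitable class of weights. We prove the statement with this refinement, for an arbitrary cosmos, as Theorem~\ref{RECOGNITION_THM}.

\subsection{}\label{EARLIER_WORK}
The usual route to such results is comonadicity. P.~Deligne uses Beck's theorem in \cite{DELIGNE}, and B.~Day extends the fiber functor to presheaves in \cite{DAY}. In the additive setting, K.~Szlach\'anyi exhibits the category of all comodules as a localization of a presheaf category \cite{SZLACHANYI}.

The proof in \cite{SCH09} has four stages. The theory of accessible categories shows that $\Sigma^\perp$ is reflective in $\Prs{A}$. A computation with mates shows that $L$ reflects isomorphisms on $\Sigma^\perp$. The enriched form of Beck's theorem then identifies $\Sigma^\perp$ with the category of all comodules. Finally, a lifting problem is shown to have exactly one solution, so that the representable presheaves lie in $\Sigma^\perp$.

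The closest work to ours is Sch\"appi's later treatment in \cite[\S~6]{SCH13}, a memoir which credits R.~Garner and M.~Shulman with simplifications. Local presentability is already replaced there by smallness of Cauchy completions, so we do not claim its removal as new. That proof is still organized around the comparison functor from $\Prs{A}$ to all comodules and the enriched Beck theorem. (We have consulted only parts of that section, and compare with its method rather than with its details.)

\subsection{}\label{RESULTS}
Our proof works with $N$ itself. Let $U\colon\Prs{B}^c_T\to\Prs{B}$ be the forgetful functor. Condition ii) gives
\[
U=\Lan_N\omega .
\]
Condition iii) then shows that $Q=\Lan_N\id_{\ca{A}}$ exists and that $\omega Q=\Lan_N\omega$. Hence $\omega Q\cong U$ by uniqueness of Kan extensions. This isomorphism respects coactions, so $NQ\cong\id$. It also shows that $\omega$ inverts the unit $\id\Rightarrow QN$, so $\id\cong QN$ by i).

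Thus we never extend $N$ to presheaves or describe the category of all comodules, and full faithfulness of $N$ needs no argument of its own. Apart from the definitions and the pointwise computation of limits and colimits of presheaves, we use only the Yoneda lemma and the universal property of Kan extensions.

Both ingredients are classical. The split equalizer which gives $U=\Lan_N\omega$ is the one familiar from the proof of Beck's theorem \cite[\S~VI.7]{MACLANE}. The formula $\Lan_N\id$ for a right adjoint of $N$ is the formal criterion for the existence of adjoints (see \cite[\S~X.7]{MACLANE} and \cite[\S~4.8]{KELLY_BASIC}). Our contribution is the observation that these two already prove the theorem.

\subsection{}\label{OUTLINE}
Sections~\ref{PRELIMINARIES} and~\ref{COMODULES} contain the definitions and two applications of the Yoneda lemma. In Section~\ref{RECOGNITION} we prove the recognition theorem and extract a necessary and sufficient criterion from the proof. In Section~\ref{DAG} we deduce the form of the theorem which is used in applications, \cite[Theorems~1.8 and~9.7]{SCH09}. No result of \cite{SCH09} or \cite{SCH13} is used in any proof.

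\section{Preliminaries}\label{PRELIMINARIES}

\subsection{}\label{CONVENTIONS}
Throughout, $\ca{V}$ is a cosmos with unit $I$ and internal hom $[-,-]$. Our reference for enriched categories is \cite{KELLY_BASIC}. The ordinary category underlying a $\ca{V}$-category $\ca{E}$ is $\ca{E}_0$. For small $\ca{A}$ we put $\Prs{A}=[\ca{A}^{\op},\ca{V}]$, with Yoneda embedding $Y\colon\ca{A}\to\Prs{A}$. Limits and colimits in $\Prs{A}$ are computed pointwise. A presheaf $F$ is \emph{Cauchy} if $\Prs{A}(F,-)$ preserves small weighted colimits.

A parallel pair $u,v$ in an ordinary category is \emph{cosplit} if there are morphisms $s,p,q$ with
\[
us=vs,\qquad ps=\id,\qquad qu=\id,\qquad qv=sp .
\]
Then $s$ is an equalizer of $u$ and $v$: it is monic, and $ux=vx$ implies $x=qux=qvx=spx$. A pair is \emph{$L$-cosplit} if its image under the functor $L$ is cosplit.

\subsection{}\label{COLIMITS}
Let $J\in\Prs{D}$ be a weight and $G\colon\ca{D}\to\ca{E}$ a $\ca{V}$-functor. A \emph{cylinder} with vertex $E$ is a morphism $J\to\ca{E}(G-,E)$ of presheaves. It is \emph{colimiting} if the induced morphisms
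\[
\ca{E}(E,E')\longrightarrow\Prs{D}\bigl(J,\ca{E}(G-,E')\bigr)
\]
are invertible for all $E'$, and we then write $E=J\star G$. A $\ca{V}$-functor out of $\ca{E}$ sends cylinders to cylinders. It \emph{preserves} $J\star G$ if the image of the colimiting cylinder is colimiting. By the Yoneda lemma, $F\cong F\star Y$ for every presheaf $F$, and $YD\star G\cong GD$; the latter colimit is preserved by all $\ca{V}$-functors.

\begin{lemma}\label{WEIGHT_LEMMA}
Suppose that $F\cong J\star YG$ in $\Prs{A}$, where $G\colon\ca{D}\to\ca{A}$. For every $\ca{V}$-functor $H\colon\ca{A}\to\ca{E}$ we have $F\star H\cong J\star HG$, either side existing if the other does. A $\ca{V}$-functor preserves one of these colimits if and only if it preserves the other.
\end{lemma}

\begin{proof}
Let $\lambda\colon J\to\Prs{A}(YG-,F)\cong FG$ be the colimiting cylinder. By Yoneda, restriction along $\lambda$ is an isomorphism $\Prs{A}(F,F')\cong\Prs{D}(J,F'G)$, $\ca{V}$-natural in $F'$. Taking $F'=\ca{E}(H-,E)$, we see that $\mu\mapsto\mu G\circ\lambda$ is a bijection between the cylinders for the two colimits under which the colimiting ones correspond. This bijection commutes with the application of $\ca{V}$-functors.
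\end{proof}

\subsection{}\label{KAN}
Let $K\colon\ca{A}\to\ca{C}$, $H\colon\ca{A}\to\ca{E}$ and $S\colon\ca{C}\to\ca{E}$ be $\ca{V}$-functors with $\ca{A}$ small, and let $\varphi\colon H\Rightarrow SK$ be $\ca{V}$-natural. The pair $(S,\varphi)$ is a \emph{left Kan extension} of $H$ along $K$ if the cylinder
\[
\ca{C}(K-,C)\xrightarrow{\ S\ }\ca{E}(SK-,SC)\xrightarrow{\ \ca{E}(\varphi,SC)\ }\ca{E}(H-,SC)
\]
is colimiting for every $C\in\ca{C}$. We need the following two facts from \cite[\S\S~4.1--4.3]{KELLY_BASIC}.
\begin{enumerate}
\item[(K1)] If all the colimits $\ca{C}(K-,C)\star H$ exist, then $H$ has a left Kan extension $(S,\varphi)$ along $K$. If a $\ca{V}$-functor $P$ preserves these colimits, then $(PS,P\varphi)$ is a left Kan extension of $PH$ along $K$.
\item[(K2)] If $(S,\varphi)$ is a left Kan extension of $H$ along $K$, then for every $S'\colon\ca{C}\to\ca{E}$ the map $\beta\mapsto\beta K\circ\varphi$ is a bijection from the $\ca{V}$-natural transformations $S\Rightarrow S'$ to the $\ca{V}$-natural transformations $H\Rightarrow S'K$. In particular, for a second left Kan extension $(S',\varphi')$ there is an isomorphism $\beta\colon S\Rightarrow S'$ with $\beta K\circ\varphi=\varphi'$.
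\end{enumerate}

\section{Enriched categories of comodules}\label{COMODULES}

\subsection{}\label{COMONAD}
From now on we fix small $\ca{V}$-categories $\ca{A}$ and $\ca{B}$, and a $\ca{V}$-functor $\omega\colon\ca{A}\to\Prs{B}$ with Cauchy values. The formulas
\[
LF=F\star\omega\qquad\text{and}\qquad RX=\Prs{B}(\omega-,X)
\]
define an adjunction $L\colon\Prs{A}\rightleftarrows\Prs{B}\colon R$, with unit $\eta$ and counit $\varepsilon$. A cylinder $F\to\Prs{B}(\omega-,X)$ is just a morphism $F\to RX$, and it is colimiting exactly when its transpose $LF\to X$ is invertible. We suppress the canonical isomorphism $LY\cong\omega$, so that $\eta_{YA}\colon YA\to R\omega A$ sends $\id_A$ to $\id_{\omega A}$.

Let $\Sigma$ be the class of morphisms $f$ in $\Prs{A}$ with $Lf$ invertible. The full subcategory $\Sigma^\perp$ consists of the presheaves $F$ such that $\Prs{A}(f,F)$ is invertible for all $f\in\Sigma$. It is closed under limits in $\Prs{A}$. It contains every $RX$, because $\Prs{A}(f,RX)\cong\Prs{B}(Lf,X)$.

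\subsection{}\label{COMODULE_DEFINITION}
Let $T=LR$ be the induced comonad, with counit $\varepsilon$ and comultiplication $\delta=L\eta R$. A \emph{comodule} $M=(X,\varrho)$ is an object $X\in\Prs{B}$ with a morphism $\varrho\colon X\to TX$ such that $\delta_X\circ\varrho=T\varrho\circ\varrho$ and $\varepsilon_X\circ\varrho=\id$. Comodules form a $\ca{V}$-category $\Prs{B}_T$, whose hom-objects are the equalizers
\begin{equation}\label{HOM_EQN}
\xymatrix@C=52pt{\Prs{B}_T(M,M')\ar[r]^-{U} & \Prs{B}(X,X')\ar@<0.6ex>[r]^-{\Prs{B}(\varrho,TX')\circ T}\ar@<-0.6ex>[r]_-{\Prs{B}(X,\varrho')} & \Prs{B}(X,TX').}
\end{equation}
Thus the forgetful functor $U$ is monic on hom-objects and reflects isomorphisms, and the coactions form a $\ca{V}$-natural transformation $\varrho\colon U\Rightarrow TU$. The comodules $M$ with $UM$ Cauchy are the \emph{Cauchy comodules}. They span a full subcategory $\Prs{B}^c_T$.

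The $\ca{V}$-natural coaction $L\eta Y\colon\omega\Rightarrow T\omega$ lifts $\omega$ to a $\ca{V}$-functor
\[
N\colon\ca{A}\to\Prs{B}^c_T,\qquad NA=(\omega A,L\eta_{YA}),\qquad UN=\omega .
\]
In \cite{SCH09} the functors $L$, $R$ and $T$ are written $L_\omega$, $\widetilde{\omega}$ and $L(\omega)$, and $N$ is the unit of the Tannakian adjunction (compare the formula in \cite[Proposition~6.9]{SCH09}).

\begin{lemma}\label{EQUALIZER_LEMMA}
For a comodule $M=(X,\varrho)$, let $\iota_M\colon\Prs{B}_T(N-,M)\to\Prs{B}(\omega-,X)$ be given by $U$. Then
\begin{equation}\label{EQUALIZER_EQN}
\xymatrix@C=40pt{\Prs{B}_T(N-,M)\ar[r]^-{\iota_M} & RX\ar@<0.6ex>[r]^-{\eta_{RX}}\ar@<-0.6ex>[r]_-{R\varrho} & RTX}
\end{equation}
is an equalizer in $\Prs{A}$.
\end{lemma}

\begin{proof}
We claim that the value of \eqref{EQUALIZER_EQN} at $A$ is the equalizer \eqref{HOM_EQN} for $NA$ and $M$. Only the upper arrows $\Prs{B}(\omega A,X)\to\Prs{B}(\omega A,TX)$ have to be compared. Both are defined and $\ca{V}$-natural for all $X\in\Prs{B}$, so by Yoneda it suffices to compare their values on $\id_{\omega A}$. The arrow from \eqref{HOM_EQN} gives $L\eta_{YA}$. So does the arrow from \eqref{EQUALIZER_EQN}, as one sees by evaluating the naturality equation $\eta_{R\omega A}\circ\eta_{YA}=RL\eta_{YA}\circ\eta_{YA}$ on $\id_A$.
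\end{proof}

\section{Recognition}\label{RECOGNITION}

\subsection{}\label{PRESENTING}
In this section we abbreviate $\Prs{B}^c_T$ to $\ca{M}$, and we restrict $U$ and $\varrho\colon U\Rightarrow TU$ to $\ca{M}$. We say that a class $\mathbf{\Phi}$ of weights \emph{presents} $\Prs{A}$ if every presheaf on $\ca{A}$ is isomorphic to $J\star YG$ for some $J\colon\ca{D}^{\op}\to\ca{V}$ in $\mathbf{\Phi}$ and some $G\colon\ca{D}\to\ca{A}$. The class of all weights presents $\Prs{A}$, since $F\cong F\star Y$. The following statement therefore includes Theorem~\ref{INTRO_THM}.

\begin{thm}\label{RECOGNITION_THM}
Let $\ca{V}$ be any cosmos, let $\omega\colon\ca{A}\to\Prs{B}$ be as in Section~\ref{COMONAD}, and let $\mathbf{\Phi}$ be a class of weights which presents $\Prs{A}$. Suppose that
\begin{enumerate}
\item[i)] $\omega$ reflects isomorphisms;
\item[ii)] $L$ preserves the equalizer of every $L$-cosplit pair in $\Sigma^\perp$;
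\item[iii)] for all $J\colon\ca{D}^{\op}\to\ca{V}$ in $\mathbf{\Phi}$ and all $G\colon\ca{D}\to\ca{A}$ with $J\star\omega G$ Cauchy, the colimit $J\star G$ exists and $\omega$ preserves it.
\end{enumerate}
Then $N\colon\ca{A}\to\ca{M}$ is an equivalence of $\ca{V}$-categories, with inverse
\[
Q=\Lan_N\id_{\ca{A}},\qquad QM=\ca{M}(N-,M)\star\id_{\ca{A}} .
\]
\end{thm}

\begin{proof}
\textbf{Step 1: $(U,\id_\omega)$ is a left Kan extension of $\omega$ along $N$.} We have to show that the cylinder $\iota_M$ is colimiting for every $M=(X,\varrho)$ in $\ca{M}$. The parallel pair in \eqref{EQUALIZER_EQN} lies in $\Sigma^\perp$, and $L$ sends it to $\delta_X,T\varrho\colon TX\to TTX$. The latter pair is cosplit with equalizer $\varrho$, because
\[
\delta_X\circ\varrho=T\varrho\circ\varrho,\quad
\varepsilon_X\circ\varrho=\id,\quad
\varepsilon_{TX}\circ\delta_X=\id,\quad
\varepsilon_{TX}\circ T\varrho=\varrho\circ\varepsilon_X .
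\]
By ii), $L\iota_M$ is an equalizer of the same pair. Hence $L\iota_M=\varrho\circ c$ for an isomorphism $c$. The transpose of $\iota_M$ is $\varepsilon_X\circ L\iota_M=c$, so $\iota_M$ is colimiting.

\textbf{Step 2: Construction of $Q$.} Given $M\in\ca{M}$, write $\ca{M}(N-,M)\cong J\star YG$ with $J\in\mathbf{\Phi}$. By Lemma~\ref{WEIGHT_LEMMA} and Step~1,
\[
J\star\omega G\cong\ca{M}(N-,M)\star\omega\cong UM ,
\]
which is Cauchy. By iii) and Lemma~\ref{WEIGHT_LEMMA}, the colimit $\ca{M}(N-,M)\star\id_{\ca{A}}\cong J\star G$ exists and is preserved by $\omega$. Now (K1) provides a $\ca{V}$-functor $Q\colon\ca{M}\to\ca{A}$ and a $\ca{V}$-natural transformation $h\colon\id_{\ca{A}}\Rightarrow QN$ such that $(\omega Q,\omega h)$ is a left Kan extension of $\omega$ along $N$.

\textbf{Step 3: $Q$ is inverse to $N$.} We have two left Kan extensions of $\omega$ along $N$. By (K2) there is a $\ca{V}$-natural isomorphism $e\colon\omega Q\Rightarrow U$ with
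\[
eN\circ\omega h=\id_\omega .
\]
So $\omega h$ is invertible, and by i) we get $h\colon\id_{\ca{A}}\cong QN$.

It remains to see that $e\colon UNQ\Rightarrow U$ respects the coactions, that is, that $Te\circ\varrho NQ=\varrho\circ e$ as transformations $\omega Q\Rightarrow TU$. By (K2) we may check this after restricting along $N$ and composing with $\omega h$. Naturality of $\varrho N\colon\omega\Rightarrow T\omega$ gives
\[
TeN\circ\varrho NQN\circ\omega h=TeN\circ T\omega h\circ\varrho N=\varrho N=\varrho N\circ eN\circ\omega h ,
\]
as required. Thus each $e_M$ is an isomorphism of comodules $NQM\to M$. These isomorphisms are $\ca{V}$-natural in $M$ because $U$ is monic on hom-objects. Hence $NQ\cong\id_{\ca{M}}$.
\end{proof}

\subsection{}\label{REMARKS}
The only property of Cauchy presheaves used above is that they are closed under isomorphism. The theorem and its proof therefore remain valid with $\Prs{B}$ replaced by any cocomplete $\ca{V}$-category, and the Cauchy presheaves by any isomorphism-closed class of objects which contains the values of $\omega$.

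Moreover, the proof needs just one equalizer and one colimit for each Cauchy comodule. If we ask for no more than these, the conditions become necessary.

\begin{cor}\label{CRITERION_COR}
The $\ca{V}$-functor $N$ is an equivalence if and only if $\omega$ reflects isomorphisms and, for every Cauchy comodule $M$,
\begin{enumerate}
\item[a)] $L$ preserves the equalizer \eqref{EQUALIZER_EQN}, and
\item[b)] the colimit $\ca{M}(N-,M)\star\id_{\ca{A}}$ exists and is preserved by $\omega$.
\end{enumerate}
\end{cor}

\begin{proof}
The conditions suffice, since Step~1 uses only a), and Step~2 reduces to b) and (K1). Conversely, let $N$ be an equivalence. Then $\omega=UN$ reflects isomorphisms, and in a) and b) we may assume that $M=NA$. In this case $\ca{M}(N-,M)\cong YA$, which gives b). Under this isomorphism $\iota_M$ is the cylinder exhibiting $\omega A$ as $YA\star\omega$, so its transpose $\varepsilon_{\omega A}\circ L\iota_M$ is invertible. Since $L\iota_M$ equalizes the cosplit pair of Step~1, we have $L\iota_M=\varrho\circ\varepsilon_{\omega A}\circ L\iota_M$. So $L\iota_M$ is an equalizer of that pair, which is a).
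\end{proof}

\section{Cosmoi with dense autonomous generator}\label{DAG}

\subsection{}\label{DAG_SETUP}
Following \cite{SCH09}, a \emph{dense autonomous generator} of $\ca{V}$ is an essentially small full subcategory $\ca{X}\subseteq\ca{V}_0$ of dualizable objects which is dense and is stable under $\otimes$ and $(-)^\vee$. Density means that every family of maps $\ca{V}_0(X,V)\to\ca{V}_0(X,V')$ natural in $X\in\ca{X}$ is induced by a unique morphism $V\to V'$. Consequently the morphisms $X\to V$ with $X\in\ca{X}$ are jointly epic, and the functors $\ca{V}_0(X,-)$ jointly reflect isomorphisms, hence also limits. A full subcategory which contains a dense one is dense, so we may assume that $I\in\ca{X}$.

In this section we fix such an $\ca{X}$, and we assume that $\ca{A}$ is \emph{$\ca{X}$-tensored}: the copower $X\odot A$ exists for all $X\in\ca{X}$ and $A\in\ca{A}$. Copowers by dualizable objects are preserved by all $\ca{V}$-functors \cite{STREET_ABSOLUTE}. Hence $X\otimes YA\cong Y(X\odot A)$ is representable, and
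\begin{equation}\label{COTENSOR_EQN}
\ca{A}(A',X^\vee\odot A)\cong X^\vee\otimes\ca{A}(A',A)\cong[X,\ca{A}(A',A)] .
\end{equation}
In particular $\ca{A}^{\op}$ is $\ca{X}$-tensored too.

The next lemma is \cite[Corollary~B.3]{SCH09}, where it is derived from the theory of categories with an action of $\ca{X}$. Related results on flat functors are in \cite[\S~4]{LACK_TENDAS}. We construct the components of the required morphism as Sch\"appi does, but check their naturality directly.

\begin{lemma}\label{CONICAL_LEMMA}
Every presheaf $F$ on a small $\ca{X}$-tensored $\ca{V}$-category $\ca{A}$ is the conical colimit of the diagram of all representable presheaves over $F$.
\end{lemma}

\begin{proof}
Small colimits in $(\Prs{A})_0$ are conical, so we check the ordinary universal property. A cocone with vertex $F'$ assigns to each $f\colon P\to F$ with $P$ representable a morphism $\beta(f)\colon P\to F'$, in such a way that $\beta(fg)=\beta(f)g$ for all morphisms $g$ between representables. We need a unique $\alpha\colon F\to F'$ with $\alpha f=\beta(f)$ for all $f$.

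For $X\in\ca{X}$, a morphism $x\colon X\to FA$ corresponds by Yoneda to a morphism $x^\sharp\colon X\otimes YA\to F$ with representable domain. The assignment $x\mapsto\beta(x^\sharp)$ is natural in $X$. By density there is a unique $\alpha_A\colon FA\to F'A$ such that
\begin{equation}\label{ALPHA_EQN}
(\alpha_A\circ x)^\sharp=\beta(x^\sharp)\qquad\text{for all $X\in\ca{X}$ and $x\colon X\to FA$.}
\end{equation}
Any solution $\alpha$ satisfies \eqref{ALPHA_EQN}, which proves uniqueness. If the $\alpha_A$ are $\ca{V}$-natural, then the case $X=I$ of \eqref{ALPHA_EQN} shows that they form a solution.

For $X'\in\ca{X}$ and $a\colon X'\to\ca{A}(A',A)$, let $x\cdot a\colon X\otimes X'\to FA'$ be the composite of $x\otimes a$ with the action $FA\otimes\ca{A}(A',A)\to FA'$. Then $(x\cdot a)^\sharp=x^\sharp\circ(X\otimes a^\sharp)$, and the same formula holds for $F'$. Since $X\otimes a^\sharp$ is a morphism between representables, \eqref{ALPHA_EQN} gives
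\[
\bigl(\alpha_{A'}\circ(x\cdot a)\bigr)^\sharp=\beta(x^\sharp)\circ(X\otimes a^\sharp)=\bigl((\alpha_A\circ x)\cdot a\bigr)^\sharp .
\]
The morphisms $x\otimes a$ are jointly epic, because $\otimes$ is a left adjoint in each variable. So the $\alpha_A$ commute with the actions, which is $\ca{V}$-naturality.
\end{proof}

\begin{thm}\label{DAG_THM}
Let $\ca{V}$ be a cosmos with a dense autonomous generator $\ca{X}$, such that $\ca{V}_0(I,-)$ preserves filtered colimits. Let $\omega\colon\ca{A}\to\Prs{B}$ be as in Section~\ref{COMONAD}, with $\ca{A}$ an $\ca{X}$-tensored $\ca{V}$-category. Suppose that
\begin{enumerate}
\item[i)] $\omega$ reflects isomorphisms;
\item[ii)] for every $B\in\ca{B}$, the functor $\ca{A}_0\to\Set$, $A\mapsto\ca{V}_0\bigl(I,(\omega A)(B)\bigr)$, has a cofiltered category of elements $\ca{E}_B$;
\item[iii)] every small diagram $G$ in $\ca{A}_0$ with $\colim\omega_0G$ Cauchy has a colimit in $\ca{A}_0$, and $\omega_0$ preserves it.
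\end{enumerate}
Then $N$ is an equivalence, and $T$ preserves finite weighted limits.
\end{thm}

\begin{proof}
We verify conditions ii) and iii) of Theorem~\ref{RECOGNITION_THM}. For $X\in\ca{X}$, the functors $\ca{V}_0(X,-)\cong\ca{V}_0(I,X^\vee\otimes-)$ preserve limits and filtered colimits, and they jointly reflect isomorphisms. So filtered colimits commute with finite limits in $\ca{V}_0$, as they do in $\Set$. Lemma~\ref{CONICAL_LEMMA}, applied to $\ca{A}^{\op}$, expresses $(\omega-)(B)$ as the colimit of the functors $\ca{A}(A,-)$ over $(A,x)\in\ca{E}_B^{\op}$. Therefore
\begin{equation}\label{FILTERED_EQN}
(LF)(B)\cong\int^{A'}FA'\otimes(\omega A')(B)\cong\colim_{(A,x)\in\ca{E}_B^{\op}}FA ,
\end{equation}
$\ca{V}$-naturally in $F$. This colimit is filtered, so $L$ preserves finite conical limits, and in particular all equalizers. (This is the usual argument for flat functors; cf.\ \cite[\S~2.1]{SZLACHANYI}.)

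Let $\mathbf{\Phi}$ be the class of conical weights. It presents $\Prs{A}$ by Lemma~\ref{CONICAL_LEMMA}. To deduce condition iii) of Theorem~\ref{RECOGNITION_THM} from our hypothesis iii), we must show that a colimit in $\ca{A}_0$ is conical, that is, that every $\ca{A}(-,A)$ sends it to a limit in $\ca{V}_0$. This can be tested after applying $\ca{V}_0(X,-)$ for $X\in\ca{X}$. By \eqref{COTENSOR_EQN} the composite functor is $\ca{A}_0(-,X^\vee\odot A)$, which does send colimits to limits. Hence $N$ is an equivalence.

Finally, $\ca{X}$ is a strong generator of finitely presentable objects which contains $I$ and is stable under $\otimes$, so $\ca{V}$ is locally finitely presentable as a closed category. Over such a base, finite weighted limits are generated by finite conical limits and cotensors with finitely presentable objects $V$ (see \cite[\S~4]{KELLY_FINLIM}). For such $V$ the functors $\ca{V}_0(X,[V,-])\cong\ca{V}_0(V,X^\vee\otimes-)$ preserve filtered colimits, hence so does $[V,-]$. By \eqref{FILTERED_EQN}, $L$ preserves cotensors with $V$. Thus $L$ preserves finite weighted limits, and so does $T=LR$, since $R$ is a right adjoint.
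\end{proof}

\subsection{}\label{RINGS}
The case where $\ca{B}$ is the unit $\ca{V}$-category is \cite[Theorem~1.8]{SCH09}. For another special case, let $\ca{V}=\Mod_k$ for a commutative ring $k$, and let $\ca{X}$ consist of the free modules of finite rank. Every additive $k$-linear category is then $\ca{X}$-tensored. If $\Prs{B}$ is the category of left modules over a $k$-algebra $B$, the Cauchy presheaves are the finitely generated projective modules, and $T\cong C\otimes_B-$ for
\[
C=\int^{A}\omega(A)\otimes_k\omega(A)^\vee .
\]
Under its three hypotheses, Theorem~\ref{DAG_THM} identifies $\ca{A}$ with the category of $C$-comodules which are finitely generated projective over $B$, and shows that $C$ is a flat right $B$-module. This is \cite[Corollary~9.8]{SCH09}, the statement which Sch\"appi applies to the filtered modules of Fontaine and Laffaille.

\end{document}
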